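\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Index}{index}

\title{Minimal surfaces whose index is asymptotic to their genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct complete minimal immersions in $\RR^3$, with embedded parallel ends and genus $g\to\infty$, whose Morse index is $g+O(\sqrt g)$. This is half of the value suggested by Weyl's law and attained by the classical examples. Consequently, the coefficient $\frac23$ in the index bounds of Ros and Chodosh--Maximo cannot be replaced by any number greater than $1$. We obtain the same conclusion for embedded minimal surfaces in flat three-tori.
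\end{abstract}

\maketitle

\section{Introduction}

A complete two-sided minimal surface $\Sigma$ in $\RR^3$ has finite Morse index exactly when it has finite total curvature \cite{FC}. In that case its total curvature is $-4\pi d$, where $d$ is the degree of the Gauss map. If $\Sigma$ has genus $g$ and $r$ ends, all embedded, then $d=g+r-1$. Fischer-Colbrie \cite{FC} and Grigor'yan--Netrusov--Yau \cite{GNY} asked for a quantitative relation between the index and the total curvature. For surfaces with embedded ends, it is now known that
\begin{equation}\label{eq:known}
\tfrac13(2g+4r-5)\ \leq\ \Index(\Sigma)\ \leq\ 2d+g-1
\end{equation}
unless $\Sigma$ is flat. The lower bound is due to Chodosh--Maximo \cite{CM1,CM2}, and its term $\frac23g$ goes back to Ros \cite{Ros}. The upper bound, which improves those of \cite{Tysk,EM}, is due to Chen--Huang--Xu \cite{CHX}. It holds for arbitrary ends, and they show that it is attained in every positive genus.

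How close the lower bound is to the truth has been less clear. The index counts the eigenvalues below $2$ of a metric of area $4\pi d$, so Weyl's law suggests the value $2d$. The following computations agree with this:
\begin{itemize}
\item If the branch values of the Gauss map lie on a great circle, the index is $2d-1$ \cite{MR}.
\item The Costa--Hoffman--Meeks surfaces have index $2g+3=2d-1$ \cite{Na1,Na2,Mo}. So do the Hoffman--Meeks deformations of Costa's torus \cite{Mat}.
\item The four-ended embedded surfaces in \cite[Theorem 1.6]{CHX} have index $2d-2$.
\item In genus zero the index is always $2d-O(\sqrt d)$ \cite{Kar}.
\end{itemize}
One might therefore expect the coefficient $\frac23$ of the genus in \eqref{eq:known} to be improvable to $2$. Our main result shows that it is not.

\begin{theo}\label{theo:main}
For all integers $n\geq1$ and $m\geq2$ there is a complete, two-sided, unbranched minimal immersion $\Sigma\to\RR^3$ of genus $g=n(m-1)$, with $r=2n+2$ parallel catenoidal ends and Gauss map of degree $d=mn+n+1$, such that
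\[
d\ \leq\ \Index(\Sigma)\ \leq\ m(n+2)+4(n+1)\ =\ \frac{r+2}{r-2}\,g+\frac{5r}{2}+1 .
\]
\end{theo}

Already with eight ends, the index grows no faster than $\frac53g$. Letting the number of ends grow, we determine the best asymptotic constant in the lower bound up to a factor $\frac32$.

\begin{coro}\label{coro:constant}
For every perfect square $d\geq4$ there is a complete two-sided minimal surface in $\RR^3$ with embedded ends, total curvature $-4\pi d$ and genus $(\sqrt d-1)^2$, whose index lies between $d$ and $d+5\sqrt d$. Hence, among complete two-sided minimal surfaces of finite total curvature, both
\[
\liminf_{d\to\infty}\frac{\Index(\Sigma)}{d}\qquad\text{and}\qquad\liminf_{g\to\infty}\frac{\Index(\Sigma)}{g}
\]
lie in $[\frac23,1]$. Moreover, no inequality $\Index(\Sigma)\geq cg-C(r)$ with $c>1$ holds for all $r$, whatever the function $C$.
\end{coro}

\begin{proof}
Take $m=n+1$ in Theorem \ref{theo:main}, so that $d=(n+1)^2$. The lower bounds by $\frac23$ are in \cite{CM2}. For the last assertion, fix $n$ with $1+\frac2n<c$ and let $m\to\infty$.
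\end{proof}

Ros \cite{Ros} also proved that $\Index(\Sigma)\geq\frac23g-1$ for closed two-sided minimal surfaces in flat three-tori. There our method gives embedded examples, which are coverings of classical surfaces of Schwarz.

\begin{theo}\label{theo:tori}
For every sufficiently large prime $n$, some flat three-torus contains a closed embedded two-sided minimal surface $\Sigma$ of genus $g=2n^2+1$ with
\[
g-1\ \leq\ \Index(\Sigma)\ \leq\ g-1+\sqrt{2(g-1)} .
\]
\end{theo}

The following picture lies behind Theorem \ref{theo:main}. A small catenoidal neck attached to a curved minimal sheet usually contributes $2$ to the index. One unit is the instability of the catenoid. The other appears because the sheet is a saddle, so that sliding the neck in a suitable direction lowers the area. This second instability is weak, and it can be removed by anchoring the neck with a much smaller one. We take $n+1$ large coaxial catenoids passing near a common circle. At each of $m$ equally spaced points of the circle we insert a chain of $n$ necks of rapidly decreasing size. The first neck joins two of the large catenoids, and each later neck joins the side of its predecessor to a new one. Every neck but the last is then anchored.

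Several ingredients are adapted from earlier work. Cyclic covers with dihedral symmetry are used in \cite{HM,Rossman}. Rational data for genus zero surfaces with catenoidal ends are studied in \cite{KUY}, and such surfaces with a mirror plane and stable halves in \cite{CR}. Small necks are attached in \cite{FP,Traizet}. Index estimates by decomposition or degeneration appear in \cite{MR,Na2,CSW}. The new point is the anchoring. If $t$ is the ratio of consecutive scales, the anchors have stiffness $1/|\log t|$, whereas the instabilities they must remove are bounded by a power of $t$.

\begin{rema}
We do not determine the limits in Corollary \ref{coro:constant}, and we do not improve the lower bound in \eqref{eq:known}. In Theorem \ref{theo:main} only the individual ends are asserted to be embedded. Two questions thus remain:
\begin{itemize}
\item Can the index of a complete two-sided minimal surface in $\RR^3$ be less than $d$?
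\item Can embedded minimal surfaces in $\RR^3$ have index $(1+o(1))g$?
\end{itemize}
\end{rema}

\subsection{Outline of the paper}
Section \ref{sec:necks} bounds the index form from below on a surface with long necks. Section \ref{sec:chain} introduces the chain and proves the anchoring estimate. In Section \ref{sec:periods} we join $m$ copies of the chain and solve the period problem. Theorems \ref{theo:main} and \ref{theo:tori} are proved in Sections \ref{sec:proof} and \ref{sec:tori}.

\section{The index form and long necks}\label{sec:necks}

For a meromorphic function $G$ on a closed Riemann surface $M$, put
\[
\mu_G=\frac{8|G'|^2}{(1+|G|^2)^2}\,dx\,dy,\qquad Q_G(f)=\int_M|\nabla f|^2-\int_Mf^2\,d\mu_G .
\]
If $G$ is the extended Gauss map of $\Sigma$, then $\Index(\Sigma)$ is the index of $Q_G$ on $H^1(M)$ \cite{FC,MR}. The components of
\[
N_G=\frac{(2\re G,\ 2\im G,\ |G|^2-1)}{1+|G|^2}
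\]
lie in the kernel of $Q_G$.

On a Riemann sphere with a chosen coordinate $w$, we write $\|f\|^2=\int|\nabla f|^2+\int f^2d\mu_w$. Let $G$ be a M\"obius map. The round sphere has eigenvalues $0,2,6,\dots$, so every $f$ with $\int f\,d\mu_G=0$ has an orthogonal decomposition
\begin{equation}\label{eq:sphere}
f=\bangle{a,N_G}+f^\perp,\qquad a\in\RR^3,\qquad Q_G(f)=Q_G(f^\perp)\geq c\|f^\perp\|^2 .
\end{equation}
The constant $c>0$ is uniform on compact families of M\"obius maps. We also use that the mean $\bar f$ of $f$ over a small coordinate circle $\{|u|=\varrho\}$ satisfies
\begin{equation}\label{eq:mean}
\bar f^{\,2}\leq C|\log\varrho|\,\|f\|^2 .
\end{equation}
This follows by comparing $\bar f$ with the mean over a circle of fixed radius and applying Cauchy--Schwarz. It is uniform on compact families of local coordinates $u$.

Throughout, $t>0$ is a small parameter and $\lambda=|\log t|$. The letters $c,C$ denote positive constants independent of $t$.

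Suppose that $M$ is divided into a fixed number of \emph{necks} and \emph{pieces}. A neck is conformally a cylinder $[0,T]\times\RR/2\pi\ZZ$, with coordinates $(\tau,\phi)$ and $1\leq T\leq C\lambda$. A piece $P_i$ is a sphere, with coordinate $w_i$, minus finitely many disjoint discs $\{|u|<\varrho\}$. Here $t^C\leq\varrho\leq t^c$, the local coordinates $u$ belong to a compact family, and $\arg u$ agrees on the boundary with $\pm\phi$ of the adjoining neck, up to a constant.

For $f\in H^1(M)$, let $f_i$ be the extension of $f|_{P_i}$ to the sphere which is harmonic in the discs. For a neck $e$, let $[f]_e$ be the difference of the means of $f$ over its two boundary circles.

\begin{lemm}\label{lemm:cut}
Let $\mu$ be a measure on $M$, let $G_i$ be rational functions of $w_i$, and let $\eta\leq t^c$. Assume that $e^{-T}\leq\eta$ and $\mu\leq\eta\,d\tau\,d\phi$ on each neck, and that $\mu\leq\mu_{G_i}+\eta\mu_{w_i}$ on each $P_i$. Then for small $t$,
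\[
\int_M|\nabla f|^2-\int_Mf^2d\mu\ \geq\ \sum_i\Big(Q_{G_i}(f_i)-C\eta\lambda^2\|f_i\|^2\Big)+\frac c\lambda\sum_e[f]_e^2 .
\]
\end{lemm}

\begin{proof}
Let $D$ be the Dirichlet integral of $f$ on a neck $e$. Let $E,E'$ be those of the two adjoining harmonic extensions. For $k\geq1$, a function $h$ on $[0,T]$ satisfies
\[
\int_0^T(h'^2+k^2h^2)\geq k\tanh(kT/2)\,\big(h(0)^2+h(T)^2\big),
\]
as one sees by minimizing with fixed end values. Expanding $f$ in a Fourier series gives
\[
D\geq\tanh(T/2)\,(E+E')+\frac{2\pi}{T}[f]_e^2 .
\]
Let $\bar f$ be the mean over one boundary circle, shared with $P_i$. The Poincar\'e inequality and \eqref{eq:mean} give
\[
\int_ef^2d\mu\leq C\eta\,(T\bar f^{\,2}+T^2D)\leq C\eta\lambda^2(\|f_i\|^2+D).
\]
Since $\tanh(T/2)\geq1-2\eta$, the neck contributes at least
\[
(1-C\eta\lambda^2)(E+E')+\frac c\lambda[f]_e^2-C\eta\lambda^2\|f_i\|^2 .
\]
Adding the contributions of the pieces proves the lemma.
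\end{proof}

\section{A chain of catenoids}\label{sec:chain}

Fix $n\geq1$. From now on $b$ denotes a positive exponent that depends \emph{only on $n$} and may increase from line to line.

Let $\theta=\pi/(4n)$, and let $J$ be the rotation of $\RR^2$ by $\pi/2$. For $x\in[-\epsilon,\epsilon]^n$ define vectors in $\RR^2$ by
\[
\xi_0=\sigma_0=(\cos\theta,\sin\theta),\qquad \xi_k=(\tan\theta)J\sigma_{k-1}+x_k\sigma_{k-1},\qquad\sigma_k=\sigma_{k-1}+\xi_k ,
\]
where $1\leq k\leq n$. For a vector $\xi$ with polar angle $\varphi$, put $\nu(\xi)=(\sin2\varphi,0,-\cos2\varphi)$. This is the value of $N_G$ where $G=\tan\varphi$. We fix $\epsilon\in(0,\frac12)$ so small that the following hold for all such $x$.
\begin{enumerate}
\item[(a)] Both components of each $\xi_k$ are nonzero, and $\det(\xi_j,\xi_k)>0$ for $j<k$.
\item[(b)] Let $a_1,\dots,a_n\in\RR\times\{0\}\times\RR$ and $a_{n+1}=0$. If the $2n$ numbers
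\begin{equation}\label{eq:forms}
\bangle{a_k,\nu(\xi_k)},\qquad\bangle{a_k-a_{k+1},\nu(\sigma_k)}\qquad(1\leq k\leq n)
\end{equation}
all vanish, then every $a_k$ vanishes.
\end{enumerate}
Both conditions are open, so it suffices to check them at $x=0$. There $\sigma_k$ has polar angle $(k+1)\theta$, and $\xi_k$ has polar angle $\frac\pi2+k\theta$ for $k\geq1$. This gives (a), and also $\nu(\xi_k)=-\nu(\sigma_{k-1})$. The vanishing of \eqref{eq:forms} therefore makes $a_k$ orthogonal to $\nu(\sigma_{k-1})$ and $\nu(\sigma_k)$. These two vectors form the angle $2\theta\in(0,\frac\pi2]$, which gives (b).

Put $p_k=t^k$, and define
\[
s(z)=(s_1,s_2)=\sum_{k=0}^n\frac{p_k\,\xi_k}{p_k-z},\qquad H=\frac{s_2}{s_1}.
\]
The function $H$ is the Gauss map of the chain. All estimates below are uniform in $x$. Let
\[
\psi=\frac{\im H}{1+|H|^2},\qquad\psi_0=\frac{\im z}{1+|z|^2}.
\]
These lie in the kernels of $Q_H$ and $Q_z$ respectively.

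\begin{lemm}\label{lemm:chain}
For small $t$, the vector $s$ has no zero in $\CC$, and $zs(z)$ has a nonzero limit at $\infty$. Moreover,
\[
\mu_H\leq t^{-b}\mu_z\qquad\text{and}\qquad t^b\leq\psi/\psi_0\leq t^{-b}.
\]
\end{lemm}

\begin{proof}
The vector $V=s\prod_k(p_k-z)$ is a polynomial of degree at most $n$ with bounded real coefficients. Expanding $\bar s_1s_2$, we find $\im(\bar V_1V_2)=R\im z$, where
\[
R(z)=\sum_{j<k}\det(\xi_j,\xi_k)\,p_jp_k(p_j-p_k)\prod_{l\neq j,k}|z-p_l|^2 .
\]
Every term is nonnegative by (a). The points $p_l$ are at least $t^n$ apart. Keeping a term which omits the point nearest to $z$, we obtain
\[
t^b(1+|z|)^{2n-2}\leq R\leq C(1+|z|)^{2n-2}.
\]
The identity $2iR\im z=\det(V(\bar z)-V(z),V(z))$ shows that $R\leq C|V|$ for $|z|\leq2$. For $|z|\geq2$ we have $s=\xi_0/(1-z)+O(t/|z|)$. Hence
\[
t^b(1+|z|)^n\leq|V|\leq C(1+|z|)^n
\]
on $\CC$. Now $\psi=R\im z/|V|^2$, and $\mu_H$ has density $8|\det(V,V')|^2/|V|^4$. The polynomial $\det(V,V')$ has degree at most $2n-2$ and bounded coefficients. The assertions follow.
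\end{proof}

The next proposition is the anchoring estimate. A generic rational map of degree $n$ has index $2n-1$. For $H$, a logarithmically weak penalty at the points $p_k$ leaves at most $n+2$ negative directions.

\begin{prop}\label{prop:anchor}
There is $b_0=b_0(n)\geq1$ with the following property. Fix $K>n$ and $c_0>0$, and let $A_k(f)$ be the mean of $f$ over $\{|z-p_k|=t^K\}$. For small $t$, the form
\[
B(f)=Q_H(f)-t^{b_0}\|f\|^2+\frac{c_0}{\lambda}\sum_{k=0}^nA_k(f)^2
\]
is nonnegative on a subspace of $H^1(\CC\cup\{\infty\})$ of codimension at most $n+2$.
\end{prop}

\begin{proof}
The form $B$ is invariant under $z\mapsto\bar z$, so we may treat odd and even functions separately.

\emph{Odd functions: one condition.} By Lemma \ref{lemm:chain}, a smooth odd function can be written as $f=\psi u$ with $u$ smooth. Integration by parts gives
\[
Q_H(f)=\int\psi^2|\nabla u|^2\geq t^b\int\psi_0^2|\nabla u|^2=t^bQ_z(\psi_0u).
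\]
Impose $\int\psi_0^2u\,d\mu_z=0$. The odd function $\psi_0u$ is then orthogonal to the spherical harmonics of degrees $0$ and $1$, so
\[
Q_z(\psi_0u)\geq2\int\psi_0^2u^2\,d\mu_z\geq t^b\int f^2d\mu_z .
\]
Since $\int|\nabla f|^2=Q_H(f)+\int f^2d\mu_H$ and $\mu_H\leq t^{-b}\mu_z$, we get $Q_H(f)\geq t^{b_0}\|f\|^2$ for some $b_0(n)\geq1$. By density, this holds for all odd $f\in H^1$ satisfying the condition.

\emph{Even functions: $n+1$ conditions.} Cut the sphere along the necks
\[
t^{k+2/3}\leq|z|\leq t^{k+1/3}\qquad(0\leq k<n).
\]
On the $k$-th neck $|s-\sigma_k|+|zs'|\leq Ct^{1/3}$, so $\mu_H\leq Ct^{2/3}d\tau\,d\phi$. Let $P_k$ be the piece containing $p_k$, with coordinate $w=z/t^k$.

On $P_0$ we have $(1-z)s=\xi_0+E$, with $|E|\leq Ct^{2/3}$ and $|E'|\leq Ct|z|^{-2}$. Thus $\mu_H\leq Ct^{2/3}\mu_z$ there, and we let $G_0$ be a constant.

On $P_k$ with $k\geq1$ we have
\[
s=\sigma_{k-1}+\frac{\xi_k}{1-w}+e,\qquad|e|+|w\,\partial_we|\leq Ct\,(|w|+|w|^{-1}),
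\]
where the term $|w|^{-1}$ is absent if $k=n$. Here $|w|\leq t^{-1/3}$, and $|w|\geq t^{1/3}$ if $k<n$. Therefore
\[
(1-w)s=\sigma_k-w\sigma_{k-1}+E,\qquad|E|+(1+|w|)|\partial_wE|\leq Ct^{1/3}.
\]
Let $G_k$ be the second component of $\sigma_k-w\sigma_{k-1}$ divided by the first. This is a real M\"obius map, lying in a compact family. The formula for the density of $\mu_H$ used in Lemma \ref{lemm:chain} gives $\mu_H\leq\mu_{G_k}+Ct^{1/3}\mu_w$ on $P_k$. At $w=0,1,\infty$, the map $N_{G_k}$ takes the values $\nu(\sigma_k)$, $\nu(\xi_k)$, $\nu(\sigma_{k-1})$.

The measure $\mu=(\mu_H+t\mu_z)/(1-t)$ obeys the same bounds as $\mu_H$. Since $b_0\geq1$, Lemma \ref{lemm:cut} with $\eta=Ct^{1/3}$ yields
\begin{equation}\label{eq:B}
B(f)\geq(1-t)\sum_{k=0}^nQ_{G_k}(f_k)-t^{1/4}\sum_{k=0}^n\|f_k\|^2+\frac c\lambda\Big(\sum_e[f]_e^2+\sum_{k=0}^nA_k(f)^2\Big).
\end{equation}

Impose $\int f_k\,d\mu_{G_k}=0$ for $1\leq k\leq n$, and write $f_k=\bangle{a_k,N_{G_k}}+f_k^\perp$ as in \eqref{eq:sphere}. Since $f_k$ is even, $a_k\in\RR\times\{0\}\times\RR$. As the last condition, impose $\bangle{a_n,\nu(\sigma_n)}=0$. Set
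\[
D=\int|\nabla f_0|^2+\sum_{k=1}^n\|f_k^\perp\|^2+\frac1\lambda\Big(\sum_e[f]_e^2+\sum_{k=0}^nA_k(f)^2\Big).
\]

The means occurring in $A_k(f)$ and $[f]_e$ are taken over circles which shrink to $w=0,1,\infty$. By \eqref{eq:mean}, the mean of $f_k^\perp$ over any of them is $O(\sqrt{\lambda D})$. The quantities $A_k(f)$ and $[f]_e$ are themselves $O(\sqrt{\lambda D})$. So each number in \eqref{eq:forms} is bounded in absolute value by
\[
C\sqrt{\lambda D}+o(1)\sum_k|a_k| .
\]
By (b) and compactness, $\sum|a_k|^2\leq C\lambda D$. Applying \eqref{eq:mean} to $f_0$ minus its average over the sphere, and using $A_0(f)$, we also get $\|f_0\|^2\leq C\lambda D$.

Thus $\sum\|f_k\|^2\leq C\lambda D$. Now \eqref{eq:sphere} and \eqref{eq:B} give $B(f)\geq(c-C\lambda t^{1/4})D\geq0$.
\end{proof}

\section{The period problem}\label{sec:periods}

Fix $m\geq2$ and put $\omega=e^{2\pi i/m}$. Fix also an integer $K$, large in terms of $n$. The constants $c,C$ and the smallness of $t$ may depend on $m$ and $K$, but the exponents $b$ do not.

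For $y=(y_0,\dots,y_n)\in[-\epsilon,\epsilon]^{n+1}$, set
\[
\delta_k=\frac{t^{4K}p_k^2|\xi_k|^2}{1+y_k},\qquad q_k=p_k+\delta_k,\qquad\rho(z)=\prod_{k=0}^n\frac{z-p_k}{z-q_k}.
\]
Let $M$ be the closed Riemann surface $v^m=\rho(z)$. It is totally ramified over the $2n+2$ points $p_k,q_k$, so its genus is $n(m-1)$. Let $\Sigma$ be $M$ minus these points. Define
\[
\alpha=\rho\,v^{-1}s_1^2\,dz,\qquad\beta=\rho\,v\,s_2^2\,dz,\qquad\gamma=\rho\,s_1s_2\,dz,\qquad\vartheta=\bar\alpha-\beta .
\]
Since $\alpha\beta=\gamma^2$, the Weierstrass formula
\begin{equation}\label{eq:X}
X=\Big(\int\vartheta,\ 2\re\int\gamma\Big)\in\CC\times\RR
\end{equation}
locally defines a conformal minimal map. Its metric is $(|\alpha|+|\beta|)^2$ and its Gauss map is $G=vH$.

By Lemma \ref{lemm:chain}, the metric is regular and nondegenerate on $\Sigma$, including the points over $z=\infty$. By (a) and the smallness of $\delta_k$, the form $\gamma$ has a simple pole at each puncture. Likewise, $G$ has a simple zero at each $p_k$ and a simple pole at each $q_k$. So once $X$ is single-valued, it is a complete immersion with $2n+2$ catenoidal ends, all with vertical limit normal, and $d=g+r-1=mn+n+1$.

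\begin{prop}\label{prop:periods}
For every small $t$ there are $x,y$ for which $X$ is single-valued on $\Sigma$.
\end{prop}

\begin{proof}
The form $\gamma$ comes from the $z$-sphere and has real residues. Hence the third coordinate of $X$ is single-valued, and we need only consider $\vartheta$.

The deck transformation $v\mapsto\omega v$ multiplies $\vartheta$ by $\omega$. Given a loop $\ell$ in the punctured $z$-sphere based at $\infty$, lift it starting at $v=1$. If the lift ends at $v=\omega^j$, put
\[
\Phi_\ell(\zeta)=\omega^j\zeta+\int_\ell\vartheta .
\]
Then $\Phi$ is a homomorphism from the fundamental group to the affine group of $\CC$. We must arrange that its image contains no nonzero translation.

Let $U$ be the sphere minus the intervals $[p_k,q_k]$. On $U$ there is a single-valued branch of $v$ with $v(\infty)=1$, and it commutes with conjugation. Let $\ell_k$ be the loop which descends vertically from $\infty$ to $p_k+i\delta_k/2$, runs once counterclockwise around $\{|z-p_k|=\delta_k/2\}$, and returns. The fundamental group is generated by $\pi_1(U)$ and $\ell_0,\dots,\ell_n$.

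\emph{Loops in $U$.} The circles $\{|z-p_k|=p_k/2\}$ with $1\leq k\leq n$ generate $H_1(U)$. By symmetry, the integrals of $\alpha$ and $\beta$ over them are imaginary, so $\oint\vartheta=-\oint(\alpha+\beta)$. On these circles $s$ is bounded and $\rho v^{\pm1}=1+O(t)$. The residue of $s_1^2+s_2^2$ at $p_k$ is $-2p_k(\bangle{\xi_k,\sigma_{k-1}}+O(t))$. Therefore the real number
\[
F_k:=\frac{1}{4\pi i\,p_k|\sigma_{k-1}|^2}\oint_{|z-p_k|=p_k/2}\vartheta
\]
satisfies $F_k=x_k+O(t)$.

\emph{The loops $\ell_k$.} Let $v_k=\big(\frac{z-p_k}{z-q_k}\big)^{1/m}$, continued along $\ell_k$ from $1$ to $\omega$. On $\ell_k$, the function $|v_k|$ is bounded above and below, the other factors of $\rho$ are $1+O(t^{4K-b})$, and
\[
s=\frac{p_k\xi_k}{p_k-z}+O\Big(\frac{t^{-b}}{1+|z|}\Big).
\]
We also have
\[
\frac{dz}{(z-p_k)(z-q_k)}=-\frac{m}{\delta_k}\frac{dv_k}{v_k}.
\]
Write $\xi_k=(\xi_{k1},\xi_{k2})$. Up to forms whose integrals over $\ell_k$ are $O(t^{-b}\lambda)$, the forms $\alpha$ and $\beta$ are thus
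\[
\frac{mp_k^2\xi_{k1}^2}{\delta_k}\,d(v_k^{-1})\qquad\text{and}\qquad-\frac{mp_k^2\xi_{k2}^2}{\delta_k}\,dv_k .
\]
It follows that
\[
Z_k:=\frac{t^{4K}}{m(\omega-1)}\int_{\ell_k}\vartheta=1+y_k+O(t^{4K-b}\lambda).
\]

\emph{Choice of the parameters.} As $t\to0$, the continuous map
\[
(x,y)\mapsto(F_1,\dots,F_n,\ \re Z_0-1,\dots,\re Z_n-1)
\]
converges uniformly to the identity on $[-\epsilon,\epsilon]^{2n+1}$. By Brouwer's theorem it has a zero for small $t$. At this zero, $\Phi$ is trivial on $\pi_1(U)$.

We claim that each $Z_k$ is then real. The reflected loop $\bar\ell_k$ is conjugate to $\ell_k^{-1}$ by a loop in $U$. That loop follows the whole vertical line through $p_k$, passing to the left of $p_k$ along the small circle. Hence $\Phi_{\bar\ell_k}=\Phi_{\ell_k}^{-1}$. The involution $(z,v)\mapsto(\bar z,\bar v)$ takes $\vartheta$ to $\bar\vartheta$, so this identity reads
\[
\overline{\int_{\ell_k}\vartheta}=-\bar\omega\int_{\ell_k}\vartheta .
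\]
This says that $\bar Z_k=Z_k$.

Thus $Z_k=1$ for every $k$, and all the $\Phi_{\ell_k}$ are the same rotation of order $m$. This rotation generates the image of $\Phi$, which therefore contains no nonzero translation.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Let $\Sigma$ be given by Proposition \ref{prop:periods}. It remains to estimate the index of $Q_G$. Put $\varrho=t^K$, so that $ct^{2n}\varrho^4\leq\delta_k\leq C\varrho^4$. Write $G^\#=|G'|/(1+|G|^2)$, and recall that $(1+|z|^2)H^\#\leq t^{-b}$. We divide $M$ into three kinds of regions.

\emph{The chains.} Over the set where $|z-p_k|\geq\varrho$ for all $k$, there are $m$ pieces, each with coordinate $z$. On each of them $|v|=1+O(\varrho)$ and $(1+|z|^2)|v'|\leq C\varrho^2$. Hence $G^\#\leq(1+C\varrho)H^\#+C|v'|$, and
\[
\mu_G\leq\mu_H+t^{K-b}\mu_z .
\]

\emph{The necks.} Over each annulus $\delta_k/\varrho\leq|z-p_k|\leq\varrho$ there are $m$ necks, of length $T=\log(\varrho^2/\delta_k)$. On them $|v|$ is close to $1$ and $|z-p_k||v'|\leq t^{K-b}$. Thus $|z-p_k|\,G^\#\leq t^{K-b}$, and so $\mu_G\leq t^{K-b}d\tau\,d\phi$.

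\emph{The large catenoids.} Over the disc $|z-p_k|\leq\delta_k/\varrho$ there is one piece, and $v_k$ is a coordinate on it. Since $1-v_k^{-m}=\delta_k/(z-p_k)$, this piece is the $v_k$-sphere minus the $m$ discs $\{|1-v_k^{-m}|<\varrho\}$. On it $G=v_kh(z)$, where $|h'|\leq t^{-b}$ and $h(p_k)=\xi_{k2}/\xi_{k1}+o(1)$. Also
\[
(1+|v_k|^2)\,|dz/dv_k|\leq C\delta_k\varrho^{-2}\leq C\varrho^2 .
\]
Hence
\[
\mu_G\leq\mu_{\hat G_k}+t^{K-b}\mu_{v_k},\qquad\text{where }\hat G_k=h(p_k)\,v_k .
\]
By (a), the M\"obius maps $\hat G_k$ lie in a compact family.

For $f\in H^1(M)$, let $f_1,\dots,f_m$ be its extensions from the chains, and let $\hat f_0,\dots,\hat f_n$ be its extensions from the large catenoids. Let $\hat A_{jk}$ be the mean of $\hat f_k$ over the circle bounding the neck that leads to the $j$-th chain. Lemma \ref{lemm:cut} gives
\begin{align*}
Q_G(f)\geq{}&\sum_{j=1}^m\Big(Q_H(f_j)-t^{K-b}\|f_j\|^2\Big)+\sum_{k=0}^n\Big(Q_{\hat G_k}(\hat f_k)-t^{K-b}\|\hat f_k\|^2\Big)\\
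&+\frac c\lambda\sum_{j,k}\big(A_k(f_j)-\hat A_{jk}\big)^2 .
\end{align*}
As $b$ and $b_0$ depend only on $n$, we may assume that $K-b\geq b_0$.

Require each $\hat f_k$ to be orthogonal, in $L^2(\mu_{\hat G_k})$, to the constants and to the components of $N_{\hat G_k}$. These are $4(n+1)$ linear conditions on $f$. By \eqref{eq:sphere} and \eqref{eq:mean}, the second sum is then at least
\[
c\sum_k\|\hat f_k\|^2\geq\frac c\lambda\sum_{j,k}\hat A_{jk}^2 .
\]
Combining this with the third sum, we find $c_0>0$, independent of $t$, such that
\[
Q_G(f)\geq\sum_{j=1}^m\Big(Q_H(f_j)-t^{b_0}\|f_j\|^2+\frac{c_0}{\lambda}\sum_{k=0}^nA_k(f_j)^2\Big).
\]
By Proposition \ref{prop:anchor}, the right side is nonnegative after at most $n+2$ further linear conditions for each $j$. Therefore
\[
\Index(\Sigma)\leq m(n+2)+4(n+1).
\]

For the lower bound, consider the $n+1$ large catenoids, together with the parts of the $m$ chains lying over $P_1,\dots,P_n$. These are $d$ disjoint regions. Along a sequence $t\to0$, each exhausts, in its own coordinate, a sphere minus finitely many points, and $G$ converges there to a M\"obius map. For such a map, a logarithmic cutoff of the constant $1$ near these points has negative index form. So each region is unstable for small $t$, and $\Index(\Sigma)\geq d$. \qed

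\section{Proof of Theorem \ref{theo:tori}}\label{sec:tori}

Let $a=(1-2t)/(1+2t)$, and let $M$ be the genus three surface
\[
w^2=(z^4-a^4)(z^4-a^{-4}).
\]
Take $(\alpha,\gamma,\beta)=(1,z,z^2)\,i\,dz/w$ in \eqref{eq:X}, so that $G=z$. This is Schwarz's tetragonal deformation of the P surface. Its periods form a lattice $\Lambda$, and $X$ embeds $M$ in $\RR^3/\Lambda$; see \cite[Theorem 7.1]{Meeks}.

\emph{The covering.} The surface $M$ consists of two spheres joined along the four slits $i^k[a,a^{-1}]$. We record this by a graph with two vertices and four edges $e_0,\dots,e_3$, all oriented from the first vertex to the second. The involution
\[
\iota(z,w)=(1/\bar z,\,-\bar w/\bar z^4)
\]
fixes $\{|z|=1\}$ pointwise and preserves $\vartheta$. It reverses a loop around each slit, so $\vartheta$ has no period on such a loop. The periods of $\vartheta$ therefore define a homomorphism $h$ from the first homology of the graph to $\CC$. It is nonzero because $\Lambda$ is a lattice.

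The map $(z,w)\mapsto(iz,w)$ permutes the edges cyclically and multiplies $\vartheta$ by $-i$. Hence
\[
h(e_0-e_1+e_2-e_3)=0,\qquad h(e_1-e_3)=-i\,h(e_0-e_2)\neq0 .
\]
So the image $\Gamma$ of $h$ is isomorphic to $\ZZ^2$. It is the horizontal projection of $\Lambda$. For a large prime $n$, both $h(e_0-e_2)$ and $h(e_1-e_3)$ have order $n$ in $\Gamma/n\Gamma$. How large $n$ must be does not depend on $t$, since the kernel of $h$ does not.

Let $\Sigma$ be the preimage of $M$ in the covering torus defined by $\Lambda\to\Gamma/n\Gamma$. It is connected and embedded, and its genus is $2n^2+1$. Its graph has $2n^2$ vertices. The lifts of $e_0$ and $e_2$ form $n$ disjoint cycles which together contain every vertex, and so do the lifts of $e_1$ and $e_3$. Since $\iota^*\vartheta=\vartheta$, the involution lifts to one of $\Sigma$ which fixes all of $\{|z|=1\}$. We split functions into odd and even parts under it.

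\emph{Odd functions.} These vanish on $\{|z|=1\}$, which is the zero set of the third component of $N_G$. That component is a Jacobi field, so $Q_G\geq0$ on odd functions.

\emph{Even functions.} Near the slit through $1$, the coordinate $\zeta=(z-1)/(z+1)$ has branch values $\pm2t$. Write $\zeta=u+t^2/u$, and take $t^{3/2}\leq|u|\leq t^{1/2}$ as a neck. On it $\mu_G\leq Ct\,d\tau\,d\phi$. Do the same at every slit.

The pieces are $2n^2$ spheres with $G=z$, from each of which four small ellipses are removed. Each ellipse is the image of the disc $|u|<t^{1/2}$ under $u\mapsto u+t\bar u$. We transplant the harmonic extensions by this map, which changes their energy by a factor $1+O(t)$ and preserves evenness. The proof of Lemma \ref{lemm:cut} then applies with $\eta=Ct$.

Require each $f_i$ to have average zero, and write $f_i=\bangle{a_i,N_z}+f_i^\perp$. Since $f$ is even, $a_i$ is horizontal. Put
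\[
D=\sum_i\|f_i^\perp\|^2+\frac1\lambda\sum_e[f]_e^2 .
\]
At $z=\pm1$ the normal is $\pm(1,0,0)$. So by \eqref{eq:mean}, the first components of $a_i$ and $a_j$ differ by at most $C\sqrt{\lambda D}+o(1)\sum_l|a_l|$ across each lift of $e_0$ or $e_2$. The same holds for the second components across each lift of $e_1$ or $e_3$.

On each of the $2n$ cycles, require the corresponding component to vanish at one vertex. Then $\sum|a_i|^2\leq C\lambda D$, and Lemma \ref{lemm:cut} gives
\[
Q_G(f)\geq(c-Ct\lambda^3)D\geq0
\]
for small $t$. Thus $\Index(\Sigma)\leq2n^2+2n$. As in Section \ref{sec:proof}, each of the $2n^2$ pieces is unstable for small $t$, which gives the lower bound. \qed

\end{document}
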